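\documentclass[a4paper,12pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eul}{\mathbf e}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The $\nu$-invariant and the diabatic limit]{The $\nu$-invariant
  and the diabatic limit of eta invariants: a direct proof}
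\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Biquard, Herzlich and Rumin expressed the $\nu$-invariant of a
  compact strictly pseudoconvex CR $3$-manifold in terms of a
  renormalized $\eta$-invariant and the Tanaka--Webster curvature. We
  prove their formula by a short computation with $3\times3$ matrices
  of $1$-forms. The only theorem of analysis used is the
  Atiyah--Patodi--Singer signature formula. The method also gives the
  value of $\nu$ on all CR-Seifert manifolds.
\end{abstract}
\keywords{CR manifolds of dimension $3$, eta invariants, Chern--Simons forms}
\subjclass{32V05, 53C20, 58J28}

\maketitle

\section{Introduction}

Let $(M,H,J)$ be a compact strictly pseudoconvex CR manifold of
dimension $3$. A contact form $\theta$ determines the metric
$\gamma=d\theta(\cdot,J\cdot)$ on $H$, and two ways of extracting a
finite number from divergent $\eta$-invariants. Biquard and Herzlich
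\cite{BH} placed an approximately K\"ahler--Einstein metric on
$(r_0,\infty)\times M$, and defined a CR invariant $\nu(M)$ from the
$\eta$-invariants of the slices, corrected by local terms. Biquard,
Herzlich and Rumin \cite{BHR} used instead the metrics
\[
  h_\epsilon=\epsilon^{-1}\theta^2+\gamma .
\]
They called $\epsilon\to0$ the diabatic limit, and defined the
\emph{renormalized $\eta$-invariant} $\eta_0(M,\theta)$ as the
constant term of $\eta(h_\epsilon)$. Our subject is their main theorem
\cite[Theorem 1.1]{BHR}.

\begin{theo}[Biquard--Herzlich--Rumin]\label{th:main}
  Let $\theta$ be any contact form on a compact strictly pseudoconvex
  CR $3$-manifold $M$, and let $R$ be its Tanaka--Webster curvature.
  Then
  \[
    \nu(M)=-3\,\eta_0(M,\theta)
    +\frac1{16\pi^2}\int_M R^2\,\theta\wedge d\theta .
  \]
\end{theo}

The proof in \cite{BHR}, the only one we know of, is indirect. The
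convergence theorem of \cite{BH} and a classification of local
pseudohermitian invariants give the formula up to two unknown
constants. These are found by testing on left-invariant structures on
$S^3$. The test requires Hitchin's formula for their $\eta$-invariants
\cite{Hit}, the values of their Burns--Epstein invariant $\mu$
\cite{BE88}, and the relation $\nu=3\mu+2$, which rests on the
variation formula for $\nu$ in \cite{BH}.

None of these results is used here. We attach a number $\eta_W$ to the
Tanaka--Webster connection, whose torsion we denote by $\tau$, and
compute
\begin{align}
  \eta_0(M,\theta)&=\eta_W
     -\frac1{4\pi^2}\int_M|\tau|^2\,\theta\wedge d\theta ,
     \label{eq:A}\\
  \nu(M)&=-3\,\eta_W
     +\frac1{16\pi^2}\int_M\bigl(R^2+12|\tau|^2\bigr)\,\theta\wedge d\theta .
     \label{eq:B}
\end{align}
Theorem \ref{th:main} follows by eliminating $\eta_W$. The existence
of $\eta_0$, and of the limit defining $\nu$, are proved along the way.

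The obstacle to computing $\nu$ directly is that the slices have
volume of order $e^{2r}$, so the complicated terms of order $e^{-2r}$
in the metric seem to contribute. We remove it by adding a trivial
line to the tangent bundle. The Levi-Civita connection and the coframe
then combine into a connection of rank $3$, which has the same
Chern--Simons integral in the limit and is nearly projectively flat.
Flat connections are critical points of that integral, so only the
first correction to the metric matters. With this correction alone,
the connection is independent of $r$ in a suitable basis.

The objects involved are classical. The rank $3$ connection is the one
behind Simpson's proof of the Miyaoka--Yau inequality \cite{Sim}. Its
$r$-independent form is a truncation of the CR Cartan (or tractor)
connection \cite{GG}, whose Chern--Simons form was computed by Burns
and Epstein \cite{BE88}. Renormalizing a K\"ahler--Einstein connection
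to obtain a boundary invariant is the idea of \cite{BE90}. It was
developed for domains with pseudo-Einstein boundary by Marugame
\cite{Mar} and Matsumoto \cite{Mat}. Subtracting a Chern--Simons
integral from $\eta$ goes back to \cite{APS2}, and Section
\ref{sec:eta} is an explicit version of the transgression argument in
\cite[\S3]{BHR}. Our contribution is to apply these ideas to the
definition of $\nu$, on an arbitrary abstract CR $3$-manifold.

As an application we recover \cite[Theorem 1.2]{BHR}. Suppose that $M$
is connected and \emph{CR-Seifert}: the Reeb flow of $\theta$ is an
effective action of $\R/2\pi\Z$ preserving $J$. Then $M$ is the unit
circle bundle of an orbifold line bundle $L$ of degree $d<0$ over an
orbifold surface $\Sigma$. At the $j$-th orbifold point, let a
generator of the local group act by $e^{2\pi i/\alpha_j}$ on the chart
and by $e^{2\pi i\beta_j/\alpha_j}$ on the fibre of $L^{-1}$. Put
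$s(\alpha,\beta)=\frac1{4\alpha}\sum_{k=1}^{\alpha-1}
\cot\frac{k\pi}{\alpha}\cot\frac{k\beta\pi}{\alpha}$.

\begin{cor}\label{cor:seifert}
  On such a manifold,
  \[
    \nu(M)=-d-3-12\sum_j s(\alpha_j,\beta_j)
    +\frac1{8\pi}\int_\Sigma R^2\,d\theta .
  \]
\end{cor}

The comparison of $\eta_0$ with the $\eta$-invariant of the contact
complex, studied in \cite{BHR} and \cite{AQ}, is a separate question
which we do not treat.

Section \ref{sec:nu} fixes notation and recalls the definition of
$\nu$. Formula \eqref{eq:A} is proved in Section \ref{sec:eta},
formula \eqref{eq:B} in Section \ref{sec:proof}, and the corollary in
Section \ref{sec:seifert}.

\section{The definition of $\nu$}\label{sec:nu}

Orient $M$ by $\vol=\theta\wedge d\theta$, and view $(H,J,\gamma)$ as
a Hermitian line bundle. Let $\xi\colon TM\to H$ be the projection
along the Reeb field. In a local unit frame of $H$, the $H$-valued
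forms $\xi$ and $\tau$ become complex $1$-forms, and the
Tanaka--Webster connection is $\nabla^W=d+iw$ with $w$ real. The form
$\tau$ is a multiple of $\bar\xi$, and $|\tau|$ is the modulus of the
coefficient. The structure equations are
\begin{equation}\label{eq:str}
  d\theta=\tfrac i2\,\xi\wedge\bar\xi,\qquad
  d^W\xi=d\xi+iw\wedge\xi=\theta\wedge\tau,\qquad
  \theta\wedge dw=-R\,\vol .
\end{equation}
(In the notation of \cite{BHR}, $\xi=\sqrt2\,\theta^1$,
$\tau=\sqrt2\,\tau^1$ and $iw=\omega^1_1$.) We also write $\nabla^W$
for the sum of this connection with trivial ones. Note that
\begin{equation}\label{eq:area}
  i\theta\wedge x\wedge\bar x=2\bigl(|p|^2-|q|^2\bigr)\vol
  \qquad\text{if } x=p\,\xi+q\,\bar\xi .
\end{equation}
By Stokes' theorem, if $d'$ is the exterior derivative of a unitary
connection on $H$, then $\int_M\Re(\bar x\wedge d'y)$ is symmetric in
the $H$-valued $1$-forms $x$ and $y$.

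\subsection*{Chern--Simons integrals}
Let $P$ be an invariant symmetric bilinear form on a matrix Lie
algebra. For connections $A_0$ and $A_1=A_0+a$ on a bundle over $M$,
put
\begin{equation}\label{eq:cs}
  \CS_P(A_1,A_0)=\int_M 2P(a,F_{A_0})+P(a,d_{A_0}a)
  +\tfrac23P(a,a\wedge a),
\end{equation}
where $F$ denotes curvature. This equals the integral of $P(F,F)$ for
any connection over $[0,1]\times M$ that restricts to $A_0$ and $A_1$
at the ends \cite{CS}. In particular
$\CS_P(A_2,A_0)=\CS_P(A_2,A_1)+\CS_P(A_1,A_0)$. We shall use the
Pontrjagin form $p_1(x,y)=-\frac1{8\pi^2}\Tr(xy)$ and the Euler form
$\eul$ on $\mathfrak{so}(4)$.

The signature formula \cite[Theorem 4.14]{APS1} states that
\begin{equation}\label{eq:aps}
  \sign X=\frac13\int_Xp_1-\eta(\partial X)
\end{equation}
for a compact oriented Riemannian $4$-manifold $X$ which is a product
near its boundary. For an arbitrary metric $g$, inducing $h$ on
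$\partial X$, it combines with the Gauss--Bonnet formula to give
\[
  \int_X(\eul-p_1)-(\chi-3\sign)(X)=B-3\eta(h),\qquad
  B=\CS_{\eul-p_1}(\nabla^g,d\oplus\nabla^h).
\]
Here $TX|_{\partial X}=\R\oplus T\partial X$ by means of the outer unit
normal, and $\nabla^g$, $\nabla^h$ are the Levi-Civita connections.

\subsection*{The metric at infinity}
On $N=(r_0,\infty)\times M$ set $t=e^{r/2}$. Call a tensor $O(t^{-k})$
if its components in the coframe $dr$, $t^2\theta$, $t\xi$, $t\bar\xi$
are $t^{-k}$ times functions that are smooth on $\{1/t\geq0\}\times M$.
Orders add under products, and $d$ preserves them. A $2$-form pulled
back from $M$ is $O(t^{-2})$. The integral of an $O(t^{-5})$ form over
the slice $M_r=\{r\}\times M$ tends to $0$ as $r\to\infty$.

The invariant $\nu$ is defined from the jet of a formal K\"ahler metric
on $N$, constructed in \cite[\S3]{BH} and recalled in
\cite[\S2]{BHR}. Realize this jet by an almost Hermitian structure
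$(g,J)$ with K\"ahler form $\omega$. We need only that it is K\"ahler
to the order of the jet, and its first two terms:
\begin{gather}
  \nabla^gJ=O(t^{-5}),\label{eq:K1}\\
  \omega=t^2(dr\wedge\theta+d\theta)-\tfrac R2\,d\theta+O(t^{-3}),
  \label{eq:K2}\\
  \Lambda^{1,0}N\ \text{ is spanned by }\ dr+it^2\theta\ \text{ and }\
  t\xi+it^{-1}\tau+O(t^{-3}).\label{eq:K3}
\end{gather}

\begin{defi}[\cite{BH}]
  Let $h(r)$ be the metric induced by $g$ on $M_r$, and $B(r)$ the
  term $B$ for $M_r$, with outer normal towards increasing $r$. Then
  \[
    \nu(M)=\lim_{r\to\infty}\bigl(B(r)-3\eta(h(r))\bigr).
  \]
\end{defi}

\section{The expansion of $\eta(h_\epsilon)$}\label{sec:eta}

Let $u\colon TM\to\R\oplus H$ be an isomorphism homotopic to
$(\theta,\xi)$ through isomorphisms. It induces a metric $h_u$ on $M$,
and carries the Levi-Civita connection of $h_u$ to a metric connection
$\nabla^u$ on $\R\oplus H$. Set
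\begin{equation}\label{eq:etaW}
  \eta_W=\eta(h_u)-\tfrac13\CS_{p_1}(\nabla^u,\nabla^W).
\end{equation}
This number does not depend on $u$. Indeed, for a path $u_s$ that is
constant near its ends, \eqref{eq:aps} applied to $ds^2+h_{u_s}$ on
$[0,1]\times M$ gives
$\eta(h_{u_1})-\eta(h_{u_0})=\frac13\CS_{p_1}(\nabla^{u_1},\nabla^{u_0})$.

\begin{prop}\label{prop:eta}
  For every $\epsilon>0$,
  \[
    \eta(h_\epsilon)=\eta_W
    +\frac1{12\pi^2}\int_M\Bigl(\frac1{2\epsilon^2}-\frac R\epsilon
       -3|\tau|^2\Bigr)\vol
    +\frac{\epsilon}{12\pi^2}\int_M\Re(\bar\tau\wedge d^W\tau).
  \]
  Taking the constant term gives \eqref{eq:A}.
\end{prop}

\begin{proof}
  Take $u=(t\theta,\xi)$ with $t^2=\epsilon^{-1}$, and put
  $\rho=\frac{t^2}2\theta$ and $b=\frac{it}2\xi+t^{-1}\tau$. By
  \eqref{eq:str},
  \[
    d(t\theta)-\Re(\bar b\wedge\xi)=0,\qquad
    d\xi+i(w+\rho)\wedge\xi+b\wedge t\theta=0 .
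  \]
  Hence $\nabla^u$ is obtained by replacing $\nabla^W$ with
  $\nabla'=\nabla^W+i\rho$ on $H$, and then adding the skew-symmetric
  off-diagonal term with entry $b\colon\R\to H$. Apply \eqref{eq:cs}
  to each step. In the second step only the middle term has non-zero
  trace. We get
  \begin{align*}
    4\pi^2\CS_{p_1}(\nabla',\nabla^W)
      &=\int_M2\rho\wedge dw+\rho\wedge d\rho
       =\int_M\Bigl(\frac{t^4}4-t^2R\Bigr)\vol,\\
    4\pi^2\CS_{p_1}(\nabla^u,\nabla')
      &=\int_M\Re(\bar b\wedge d^Wb)+i\rho\wedge b\wedge\bar b .
  \end{align*}
  By \eqref{eq:area},
  $i\rho\wedge b\wedge\bar b=(\frac{t^4}4-|\tau|^2)\vol$. Moreover
  $\bar\xi\wedge d^W\xi=0$ and
  $\bar\tau\wedge d^W(i\xi)=-2|\tau|^2\vol$, so by symmetry
  \[
    \int_M\Re(\bar b\wedge d^Wb)
    =-2\int_M|\tau|^2\vol+t^{-2}\int_M\Re(\bar\tau\wedge d^W\tau).
  \]
  Add these terms and use \eqref{eq:etaW}.
\end{proof}

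\section{The comparison of $\nu$ with $\eta_0$}\label{sec:proof}

It remains to prove \eqref{eq:B}. All Chern--Simons integrals in this
section are taken over $M_r$, with $r$ large. Introduce
\[
  \zeta=i\tau-\tfrac R4\,\xi,\qquad w'=w+\tfrac R4\,\theta,\qquad
  d'=d+iw' ,
\]
so that \eqref{eq:str} gives
\begin{equation}\label{eq:zeta}
  d'\xi=-i\theta\wedge\zeta,\qquad
  \bar\zeta\wedge\xi=\bar\xi\wedge\zeta=-\tfrac R4\,\bar\xi\wedge\xi .
\end{equation}

\subsection*{An adapted coframe}
Consider the $1$-form on $N$ with values in $E=\C\oplus H$ given by
\[
  \hat\phi=\begin{pmatrix}dr+it^2\theta\\ t\xi+t^{-1}\zeta\end{pmatrix}.
\]
Its second component is
$(1-\frac R{4t^2})(t\xi+it^{-1}\tau)+O(t^{-4})$, and
\[
  \tfrac i2\sum_j\hat\phi^j\wedge\overline{\hat\phi^j}
  =t^2(dr\wedge\theta+d\theta)-\tfrac R2\,d\theta+O(t^{-4}).
\]
By \eqref{eq:K2} and \eqref{eq:K3}, the Gram--Schmidt process therefore
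yields a unitary isomorphism $\phi\colon(TN,g,J)\to E$ such that
$\phi=\hat\phi+O(t^{-3})$ and the first component of $\phi$ is a
positive multiple of $dr+it^2\theta$. We identify $TN$ with $E$ by
$\phi$.

The unit normal of $M_r$ is then $(1,0)$, and $\phi$ restricts to an
isometry $u\colon TM_r\to i\R\oplus H\cong\R\oplus H$. Since
$u=(t^2\theta,t\xi)+O(t^{-2})$, it may be used in \eqref{eq:etaW}. The
Euler form vanishes on $\mathfrak{so}(3)$, so
$B(r)=\CS_{\eul-p_1}(\nabla^g,\nabla^W)+\CS_{p_1}(\nabla^u,\nabla^W)$.
Thus
\begin{equation}\label{eq:red}
  B(r)-3\eta(h(r))=-3\eta_W+\CS_{\eul-p_1}(\nabla^g,\nabla^W).
\end{equation}

\subsection*{A connection of rank three}
Let $\psi=\nabla^g-\frac12J\nabla^gJ$ be the unitary part of
$\nabla^g$. By \eqref{eq:K1}, both $\psi-\nabla^g$ and the torsion
$d_\psi\phi$ are $O(t^{-5})$. We compare $\psi$ with the unitary
connection on $E$ whose matrix is
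\[
  \hat\psi=\begin{pmatrix}it^2\theta&-\bar\sigma\\
     \sigma&iw'+\frac i2t^2\theta\end{pmatrix},
  \qquad \sigma=\tfrac12(t\xi-t^{-1}\zeta).
\]
On $E\oplus\C=\C\oplus H\oplus\C$, define the connections
\[
  A=\begin{pmatrix}\psi&\frac12\phi\\ \frac12\phi^*&0\end{pmatrix},
  \qquad
  \hat A=\begin{pmatrix}\hat\psi&\frac12\hat\phi\\
     \frac12\hat\phi^*&0\end{pmatrix},
\]
where $*$ is the conjugate transpose. Let $v_0,v_1,v_2$ be the unit
frame in which these matrices are written.

\begin{lem}\label{lem:model}
  \textup{(i)} In the basis $t^{-1}(v_0+v_2)$, $v_1$, $t(v_0-v_2)$, the
  connection $\hat A-\frac i2t^2\theta\cdot\mathrm{Id}$ has the matrix
  \[
    C=\begin{pmatrix}0&\frac12\bar\zeta&0\\
       \xi&iw'&-\zeta\\
       i\theta&-\frac12\bar\xi&0\end{pmatrix},
  \]
  which does not depend on $r$.

  \textup{(ii)} The curvature of $\hat A$ is scalar up to $O(t^{-2})$.

  \textup{(iii)} $A-\hat A=O(t^{-3})$.
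\end{lem}

\begin{proof}
  Write $\nabla$ for $\hat A-\frac i2t^2\theta\cdot\mathrm{Id}$, and
  $v_\pm=v_0\pm v_2$. Reading off the columns,
  \begin{align*}
    \nabla v_+&=\tfrac12dr\,v_++t\xi\,v_1+it^2\theta\,v_-,\\
    \nabla v_1&=\tfrac12t^{-1}\bar\zeta\,v_++iw'\,v_1
                -\tfrac12t\bar\xi\,v_-,\\
    \nabla v_-&=-t^{-1}\zeta\,v_1-\tfrac12dr\,v_- .
  \end{align*}
  Since $dt/t=dr/2$, this proves (i).

  The entries of $dC+C\wedge C$ below the diagonal are
  \[
    d'\xi+i\theta\wedge\zeta,\qquad
    i\,d\theta-\tfrac12\bar\xi\wedge\xi,\qquad
    -\tfrac12\,\overline{d'\xi+i\theta\wedge\zeta},
  \]
  and they vanish by \eqref{eq:str} and \eqref{eq:zeta}. The first and
  last diagonal entries are $\frac12\bar\zeta\wedge\xi$ and
  $\frac12\bar\xi\wedge\zeta$, and they are equal. All entries are
  $2$-forms on $M$, hence $O(t^{-2})$. Passing to the basis
  $v_+,v_1,v_-$ multiplies those above the diagonal by $t^{-1}$ or
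  $t^{-2}$. So in that basis, and therefore also in the basis
  $v_0,v_1,v_2$,
  \[
    F_\nabla=\diag(f,f',f)+O(t^{-3}),\qquad f,\,f'=O(t^{-2}).
  \]
  This proves (ii).

  It also shows that the upper right block
  $\frac12d_{\hat\psi}\hat\phi$ of $F_{\hat A}$ is $O(t^{-3})$. As
  $\hat\psi=O(1)$ and $\phi-\hat\phi=O(t^{-3})$, we obtain
  \[
    (\psi-\hat\psi)\wedge\phi=d_\psi\phi-d_{\hat\psi}\phi=O(t^{-3}).
  \]
  The map $a\mapsto a\wedge\phi$ has constant coefficients in the
  coframe $\phi$. It is injective on $1$-forms with skew-symmetric
  values, because a metric connection is determined by its torsion.
  Hence $\psi-\hat\psi=O(t^{-3})$, which gives (iii).
\end{proof}

On $3\times3$ complex matrices, set
$Q(x,y)=\Tr(xy)-\frac13\Tr x\,\Tr y$, so that $Q(\mathrm{Id},\cdot)=0$.
On $\mathfrak u(2)$, placed in the upper left corner, we have
$\eul=c_2$ and $p_1=c_1^2-2c_2$. Therefore
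\begin{equation}\label{eq:Q}
  \eul-p_1=3c_2-c_1^2=\frac3{8\pi^2}\,Q
  \qquad\text{on }\mathfrak u(2).
\end{equation}

\begin{lem}\label{lem:limit}
  As $r\to\infty$, $\CS_{\eul-p_1}(\nabla^g,\nabla^W)$ tends to
  $\frac3{8\pi^2}\CS_Q(C,\nabla^W)$.
\end{lem}

\begin{proof}
  We pass from $\nabla^g$ to $\hat A$ in three steps, and check that in
  each the integrand of \eqref{eq:cs} is $O(t^{-5})$. By Lemma
  \ref{lem:model}, all the connection matrices are $O(1)$.

  For $\CS_{\eul-p_1}(\nabla^g,\psi)$, this holds because
  $a=O(t^{-5})$. By \eqref{eq:Q}, we are left with
  $\frac3{8\pi^2}\CS_Q(\psi\oplus d,\nabla^W)$.

  For $\CS_Q(A,\psi\oplus d)$, the difference $a$ has only
  off-diagonal blocks, so the first and last terms of \eqref{eq:cs}
  vanish. The middle term is $O(t^{-5})$ because $d_\psi\phi$ is.

  For $\CS_Q(A,\hat A)$, we have $a=O(t^{-3})$. The first term is
  $O(t^{-5})$ by Lemma \ref{lem:model}(ii), since $Q$ ignores scalars.
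  The other two are $O(t^{-6})$.

  Finally $\CS_Q(\hat A,\nabla^W)=\CS_Q(C,\nabla^W)$. Indeed, adding a
  scalar $1$-form to a connection does not change $\CS_Q$, and on $M_r$
  the matrix of $\nabla^W$ is $\diag(0,iw,0)$ in both bases.
\end{proof}

\subsection*{Computation of the limit}
Let $\nabla'=\diag(0,iw',0)$ and $\rho=\frac R4\theta$. By
\eqref{eq:cs} and \eqref{eq:str},
\[
  \CS_Q(\nabla',\nabla^W)
  =-\frac23\int_M2\rho\wedge dw+\rho\wedge d\rho
  =\frac7{24}\int_MR^2\,\vol .
\]
The difference $a=C-\nabla'$ has zero diagonal, so $Q(a,F_{\nabla'})=0$
and
\[
  Q(a,d_{\nabla'}a)=\Re(\bar\zeta\wedge d'\xi+\bar\xi\wedge d'\zeta),
  \qquad
  \tfrac23Q(a,a\wedge a)=2a_{01}\wedge a_{12}\wedge a_{20}
  =i\theta\wedge\zeta\wedge\bar\zeta .
\]
By symmetry and \eqref{eq:zeta}, the first of these forms has integral
\[
  2\int_M\Re(\bar\zeta\wedge d'\xi)
  =-2\int_Mi\theta\wedge\zeta\wedge\bar\zeta .
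\]
Using \eqref{eq:area}, we find
\[
  \CS_Q(C,\nabla')=-\int_Mi\theta\wedge\zeta\wedge\bar\zeta
  =\int_M\Bigl(2|\tau|^2-\frac{R^2}8\Bigr)\vol .
\]
Hence $\CS_Q(C,\nabla^W)=\frac16\int_M(R^2+12|\tau|^2)\,\vol$. With
\eqref{eq:red} and Lemma \ref{lem:limit}, this shows that the limit
defining $\nu$ exists and is given by \eqref{eq:B}. Theorem
\ref{th:main} is proved. \qed

\begin{rem}
  The proof applies to every almost Hermitian structure satisfying
  \eqref{eq:K1}--\eqref{eq:K3}. The Einstein equation thus affects
  $\nu$ only through the coefficient $-R/2$ in \eqref{eq:K2}.
\end{rem}

\section{Application to Seifert manifolds}\label{sec:seifert}

We prove Corollary \ref{cor:seifert} by applying the signature formula
to the disc bundle. This is the classical approach to such
$\eta$-invariants (compare \cite{Kom,Ouy}). Working with $\eta_W$ makes
any assumption on the curvature of $\Sigma$ unnecessary.

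Here $\tau=0$, the connection $\nabla^W$ is pulled back from $T\Sigma$,
and $\int_M\vol=-4\pi^2d$. Let $\pi\colon X\to\Sigma$ be the unit disc
bundle of $L$. Its rational second homology is generated by the zero
section, of square $d<0$, so $\sign X=-1$.

Write $TX=\pi^*L\oplus\pi^*T\Sigma$. Give $\pi^*T\Sigma$ the pulled
back connection. Give $\pi^*L$ the connection with form $if\theta$ in
the tautological unit section, where the function $f$ of the radius
equals $1$ near $0$ and vanishes near $1$. The sum $\nabla$ restricts
to $\nabla^W$ on $M$. The second summand contributes nothing to $p_1$,
since it comes from a surface, so
\[
  \int_Xp_1(\nabla)=\frac1{4\pi^2}\int_Xd(f\theta)\wedge d(f\theta)
  =-\frac1{4\pi^2}\int_M\vol=d .
\]

Now choose an orbifold metric on $X$ which is a product over $h_u$ near
$M$, with $u=(\theta,\xi)$, and flat near the singular points. Its
Pontrjagin form has integral $d+\CS_{p_1}(\nabla^u,\nabla^W)$. Remove a
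small ball around each singular point. A conformal change, which does
not alter $p_1$, makes the metric a product near the new boundary
components. These are the round lens spaces $S^3/\Z_{\alpha_j}$ with
weights $(1,-\beta_j)$, with reversed orientation. Oriented as the
boundary of the ball, such a lens space has $\eta$-invariant
$4s(\alpha_j,\beta_j)$ \cite[Proposition 2.12]{APS2}. Thus
\eqref{eq:aps} and \eqref{eq:etaW} give
\[
  -1=\frac d3-\eta_W+4\sum_js(\alpha_j,\beta_j).
\]
Insert this in \eqref{eq:B}, and use
$\int_MR^2\vol=2\pi\int_\Sigma R^2\,d\theta$. \qed

\begin{rem}
  Since $s$ is odd in $\beta$, it matters that $\beta_j$ is the weight
  on $L^{-1}$ and not on $L$. The weight ``on the fiber'' in
  \cite[Theorem 1.2]{BHR} has to be read in this way. For example, the
  lens space $L(3,2)$ has $d=-\frac13$, $R=2$, and two orbifold points
  with $(\alpha_j,\beta_j)=(3,-1)$. The corollary gives $\nu=-1$, in
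  agreement with \cite[Proposition 10.1]{BHR}.
\end{rem}

\end{document}
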